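\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{A Short Proof of the Bound on Noncyclic Covers\\ of Knot Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Broaddus found an explicit function $\Phi$ such that the complement of a
nontrivial, decompositionally linear knot with $c$ crossings has a noncyclic
cover with at most $\Phi(c)$ sheets. We give a short proof which applies to
every nontrivial knot and yields the smaller bound $2^{2^{30c}}$. The estimate
is proved from scratch, by minimizing a polynomial and taking a determinant.
\end{abstract}

\section{Introduction}

Let $M$ be the complement of a nontrivial knot $K\subset S^3$. The group
$\pi_1(M)$ is nonabelian, and it is residually finite by a theorem of Hempel
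\cite{Hempel}. So $M$, unlike the complement of the unknot, has a finite cover
which is not cyclic. Broaddus \cite{Broaddus} bounded the number of sheets
needed in terms of the number $c$ of crossings in a diagram of $K$, under a
restriction on the JSJ decomposition of $M$. Most of his effort goes into
turning a given representation in $SL_2(\C)$ into a finite quotient of
controlled size. For this he uses a height inequality of Zhang, degree bounds
for Gr\"obner bases, and an estimate for the distribution of primes.

The closest earlier work, and the simplest earlier argument known to us, is due
to Kuperberg \cite[Theorem 5.1]{Kuperberg}. He avoids the JSJ decomposition by
starting from the $SU(2)$ representation of Kronheimer and Mrowka \cite{KM},
and he obtains a nonabelian quotient of order $\exp(\exp(\mathrm{poly}(c)))$
for every nontrivial knot, with an unspecified polynomial. The quantitative
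step is imported from two theorems of Koiran \cite[Theorems 4 and 7]{Koiran}.
One is an effective primitive element theorem, and the other is a bound on
algebraic solutions which rests on effective quantifier elimination. Under the
generalized Riemann hypothesis Kuperberg removes one exponential. Baldwin and
Sivek \cite{BS} explain that the quasi-Riemann hypothesis for Dedekind zeta
functions, of which a proof has been announced, is enough for this. Morris
\cite{Morris} gives better bounds for knots with nontrivial Alexander
polynomial.

Our purpose is to show that the quantitative step needs none of this machinery.
We keep Kuperberg's outline, including his use of the Rabinowitsch trick, and
exploit two features of the problem. First, the equations have a \emph{real}
solution, so a solution of small complexity can be found by calculus. Second, a
solution in any nonzero finite \emph{ring} will do, so no prime has to be
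chosen. The calculus is a stripped-down form of the critical point method of
real algebraic geometry \cite{BPR}. In particular, the deformation and the
characteristic polynomial in Lemma \ref{zero_lemma} are adapted from the way
Jeronimo and Perrucci \cite[Section 2]{JP} bound the minimum of a positive
polynomial.

\section{Main Result}

The theorem of Broaddus \cite[Theorem 1]{Broaddus} concerns nontrivial knots
which are \emph{decompositionally linear}, meaning that their JSJ tori are
nested. It provides a noncyclic cover with at most
\[
\Phi(c)=\Bigl(87\bigl(\log D(100c)+8c\log\tfrac c2\bigr)\Bigr)^{
24c\,2^{4\nu+4}(8\nu^2+4\nu)^{(4\nu+4)2^{4\nu+4}}}
\]
sheets. Here $\nu=100c$ is his bound on a number of tetrahedra, and $D\geq 1$
is an explicit function. A diagram of a nontrivial knot has $c\geq3$. The base
above is therefore at least $2$, and the exponent is at least
$2^{2^{400c}}$. Hence the following statement contains his theorem.

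\begin{Thm}\label{mainthm}
If a nontrivial knot in $S^3$ has a diagram with $c$ crossings, then its
complement has a regular cover with nonabelian deck group and at most
$2^{2^{30c}}$ sheets.
\end{Thm}

The whole proof is in Sections \ref{equations_section} and
\ref{cover_section}. Beyond textbook facts it uses only the following
consequence of \cite[Theorem 1]{KM}.

\begin{Thm}[Kronheimer--Mrowka]\label{kmthm}
The group of a nontrivial knot in $S^3$ has a homomorphism to $SU(2)$ with
noncyclic image.
\end{Thm}

This deep theorem is purely qualitative: it supplies neither a finite quotient
nor a bound. It plays the part that Thurston's geometrization plays in
\cite{Broaddus}. Appendix \ref{geometric_appendix}, which is not needed for
Theorem \ref{mainthm}, shows that geometrization can be used in its place, and
that the bound $\Phi(c)$ still follows for all nontrivial knots.

\section{Small Solutions of Polynomial Equations}
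\label{equations_section}

For a polynomial $P$, let $\|P\|$ be the sum of the absolute values of its
coefficients. This norm is subadditive and submultiplicative.

\subsection{Real solutions}

\begin{Lem}\label{zero_lemma}
Suppose $F\in\Z[X_1,\dots,X_n]$ has degree at most $4$, is nonnegative on
$\R^n$, and has a real zero. Let $L\geq\max(2,4\|F\|)$ be an integer, and put
$N=5^n$. Then $F$ has a real zero $a=(a_1,\dots,a_n)$ such that
\begin{itemize}
\item[(a)] every element of the ring $\Z[a_1,\dots,a_n]$ is algebraic of degree
at most $N$;
\item[(b)] each $a_i$ is a root of a nonzero integer polynomial of norm less
than $L^{6nN}$.
\end{itemize}
\end{Lem}

\begin{proof}
For each positive integer $t$, let $x(t)\in\R^n$ minimize the proper,
nonnegative function
\[
x_1^6+\dots+x_n^6+6tF(x).
\]
Evaluating at a zero of $F$ shows that the minimum is bounded independently of
$t$. So the points $x(t)$ are bounded and $F(x(t))\to0$. Let $a$ be the limit
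of a convergent subsequence. Then $F(a)=0$. Since $x(t)$ is a critical point,
$(T,X)=(t,x(t))$ satisfies the relations
\begin{equation}\label{critical}
X_i^5=-T\,\partial_iF(X),\qquad i=1,\dots,n.
\end{equation}

Call a monomial in $X_1,\dots,X_n$ \emph{reduced} if all its exponents are at
most $4$. There are $N$ reduced monomials. We have $\deg\partial_iF\leq3$ and
$\|\partial_iF\|\leq L$, so (\ref{critical}) rewrites any other monomial as a
polynomial of lower degree in $X$ and of norm at most $L$. By induction on $d$,
a monomial of degree $d$ can be rewritten as a $\Z[T]$-linear combination of
reduced monomials, of total norm at most $L^d$.

Now let $g\in\Z[X_1,\dots,X_n]$. For each reduced monomial $\mu$, rewrite
$g\mu$ in this way, and take the coefficients as a row of an $N\times N$ matrix
$A(T)$ over $\Z[T]$. If $v$ is the column of values of the reduced monomials at
$x(t)$, then
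\[
A(t)\,v=g(x(t))\,v,
\]
and $v\neq0$ because one of its entries is $1$. Thus $(t,g(x(t)))$ is a zero of
the nonzero polynomial
\[
\det\bigl(YI-A(T)\bigr)=T^r q(Y)+(\text{terms of lower degree in }T),
\]
where $0\neq q\in\Z[Y]$ and $\deg q\leq N$. Dividing by $t^r$ and passing to
the limit along the subsequence gives $q(g(a))=0$. This proves (a).

If $g=X_i$, each $g\mu$ is a monomial of degree at most $4n+1$. So the norms of
the entries in any row of $YI-A(T)$ add up to at most $1+L^{4n+1}$. Expanding
the determinant gives $\|q\|\leq(1+L^{4n+1})^N<L^{6nN}$, which proves (b).
\end{proof}

\subsection{Solutions in finite rings}

\begin{Lem}\label{ring_lemma}
Suppose $f_1,\dots,f_s\in\Z[X_1,\dots,X_n]$ have degree at most $2$ and a
common real zero. Let $L\geq\max(2,4\sum\|f_j\|^2)$ be an integer. Then the
$f_j$ have a common zero in a commutative ring $R$ with $1\neq0$ and
\[
|R|\leq L^{6n^2 25^n}.
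\]
\end{Lem}

\begin{proof}
Apply Lemma \ref{zero_lemma} to $F=\sum f_j^2$. The point $a$ is real, so it is
a common zero of the $f_j$. Let $B$ be the absolute value of the product of the
leading coefficients of the $n$ polynomials in (b). Then each $Ba_i$ is an
algebraic integer. Put
\[
m=B+1\leq L^{6n^2N},\qquad S=\Z[a_1,\dots,a_n],\qquad R=S/mS.
\]
The image of $a$ in $R^n$ is a common zero of the $f_j$.

If $R$ were zero, then $1/m$ would be an integer polynomial in $a$, say of
degree $d$. The rational number $B^d/m$ would then be an algebraic integer.
This is impossible, because $m\geq2$ is coprime to $B$.

The number field $\Q(a)$ has a primitive element, which we may scale to lie in
$S$. So $[\Q(a):\Q]\leq N$ by (a). Every finite subset of $S$ therefore lies in
an additive subgroup of $S$ with $N$ generators, and the image of this subgroup
in $R$ has at most $m^N$ elements. Hence $|R|\leq m^N\leq L^{6n^2N^2}$.
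\end{proof}

\section{Constructing the Covering Space}
\label{cover_section}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For a commutative ring $R$, let $H(R)$ be the group of quaternions
$x_0+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k$ with coordinates in $R$ and
$x_0^2+x_1^2+x_2^2+x_3^2=1$. Then $H(\R)\cong SU(2)$ and $|H(R)|\leq|R|^4$.

The Wirtinger presentation of the knot group $G$ has $c$ mutually conjugate
generators $g_1,\dots,g_c$ and $c$ relations of the form $g_ig_j=g_jg_k$. So a
homomorphism $G\to H(R)$ is a solution in $R$ of $5c$ quadratic equations in
$4c$ unknowns. There is one equation of norm $5$ for each generator, and there
are four of norm at most $8$ for each relation.

By Theorem \ref{kmthm} there is a real solution in which two generators have
different images. Let $u$ and $u'$ be the unknowns for a coordinate in which
these images differ. Add one more unknown $y$ and the equation
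\begin{equation}\label{distinct}
y(u-u')-1=0.
\end{equation}
The enlarged system has a real solution. Since $c\geq3$, Lemma
\ref{ring_lemma} applies with
\[
n=4c+1\leq5c,\qquad L=2^{4c}\geq4\cdot8^2\,(5c+1).
\]
It gives a solution in a finite ring $R\neq0$, and so a homomorphism
$\rho\colon G\to H(R)$. By (\ref{distinct}), two conjugate elements of $G$ have
different images, so $\rho(G)$ is nonabelian. Finally,
\[
\log_2|\rho(G)|\leq4\cdot4c\cdot6(5c)^2\,25^{5c}
=2400c^3\cdot25^{5c}\leq2^{6c}\cdot2^{24c}.
\]
The cover corresponding to $\ker\rho$ is the one required.
\end{proof}

\section{Conclusions}

Once a single nonabelian real representation is known to exist, an explicit
bound follows from calculus and linear algebra. We have not tried to optimize
the constant $30$. The second exponential arises because $R$ comes from a number
field whose degree may be exponential in $c$. The singly exponential bounds of
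\cite{Kuperberg,BS} require a small prime of degree one in such a field, and our
method does not find one.

\appendix

\section{Geometrization in Place of Gauge Theory}
\label{geometric_appendix}

Here we deduce from Lemma \ref{ring_lemma}, without Theorem \ref{kmthm}, that
the exterior $E$ of any nontrivial knot with a $c$-crossing diagram has a
noncyclic cover with at most $2^{2^{440000c}}<\Phi(c)$ sheets. This cover need
not be regular. The idea of cutting along normal tori comes from
\cite{Broaddus}, and the gluing comes from \cite{Hempel}.

We use three standard facts.
\begin{enumerate}
\item The JSJ tori cut $E$ into pieces, each of which has a finite-volume
hyperbolic interior or is a torus knot exterior, a cable space or a composing
space \cite{Thurston,Budney}. The last three are Seifert fibered over
orientable orbifolds with boundary and negative Euler characteristic.
\item $E$ is triangulated by $4c+4\leq6c$ truncated ideal tetrahedra
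\cite[Section 3]{Weeks}.
\item The JSJ tori, being incompressible in an irreducible manifold, can be
isotoped into normal position \cite[Chapter 3]{Matveev}.
\end{enumerate}
Let $W$ be the disjoint union of the pieces. Let $U\cong\C$ be the group of
upper unitriangular matrices in $PSL_2(\C)$, so that $U\times\R\cong\R^3$.

\begin{Lem}\label{rep_lemma}
The group of each piece has a homomorphism to $PSL_2(\C)\times\R$ under which
the image of each boundary torus group is conjugate to a subgroup of
$U\times\R$ spanning a real plane.
\end{Lem}

\begin{proof}
For a hyperbolic piece, use the holonomy in the first factor and zero in the
second. For a Seifert piece, use the holonomy of a cusped hyperbolic structure
on the base in the first factor. The group of the piece has generators
$h,d_i,s_j$, subject only to the relations that the fiber $h$ is central and
$s_j^{p_j}=h^{q_j}$ with $p_j\geq2$. Define the second factor by $h\mapsto1$,
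$d_i\mapsto0$, $s_j\mapsto q_j/p_j$. On each boundary torus the fiber goes to
$(I,1)$, and a section goes to a pair whose first entry is a nontrivial
parabolic.
\end{proof}

\begin{Lem}\label{cell_lemma}
The pair $(W,\partial W)$ has a cell structure whose $2$-cells are triangles,
with at most $k=8000c$ edges and at most $k$ triangles.
\end{Lem}

\begin{proof}
The tori cut each truncated tetrahedron into blocks. All but at most two of
these are prisms between parallel triangles or quadrilaterals. Glued along their
common rectangles, the prisms form an interval bundle over a compact surface
tiled by polygons. Each boundary edge of this surface comes from a face of one
of the at most $12c$ other blocks. Each such block has four faces along which it
is glued, so there are at most $48c$ boundary edges.

Let $\Sigma$ be a component of the surface, with $e$ boundary edges. No piece
is an interval bundle over a closed surface, so $e\geq1$. The endpoints of the
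intervals form a double cover of $\Sigma$ whose interior embeds in
$\partial W$. Its components have genus at most one, and it has at most $2e$
boundary circles, so $\chi(\Sigma)\geq-e$. Cut $\Sigma$ into a polygon along
$1-\chi(\Sigma)$ arcs joining boundary vertices, and cone from an interior
point. This retiles $\Sigma$, without changing its boundary, by at most
$e+2(1+e)\leq5e$ triangles.

Replace the old prisms by the prisms over these triangles. Now $W$ consists of
at most $12c+240c$ blocks, each with at most $12$ vertices. After diagonals are
added to the $2$-cells, each block has at most $30$ edges and $20$ triangles.
\end{proof}

Represent the homomorphisms of Lemma \ref{rep_lemma} by labels in
$PSL_2(\C)\times\R$ on the oriented edges of $W$, with product $1$ around each
triangle. Make the labels trivial on a spanning tree of each boundary torus, and
then conjugate at the vertices of that torus. In this way all boundary labels
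come to lie in $U\times\R=\R^3$. On each boundary torus the fundamental cycles
of the tree generate the homology, and each has at most $k$ edges. So two of
them have label sums in $\R^3$ with a nonzero $2\times2$ minor $\delta$.

Lift the labels to $SL_2(\C)\times\R$, using unitriangular matrices on the
boundary, and regard the nine real coordinates of each label as unknowns. They
satisfy the following equations of degree at most $2$:
\begin{itemize}
\item each matrix has determinant $1$, and the boundary matrices are upper
unitriangular;
\item around each triangle the real labels have signed sum zero, and the
matrices satisfy $A_1^{\pm1}A_2^{\pm1}=\pm A_3^{\pm1}$, with fixed signs and
with inverses written as adjugates;
\item for each boundary torus, $w=\delta$ and $yw=1$, where $w$ and $y$ are new
unknowns.
\end{itemize}
These are at most $19k$ real equations, each of norm at most $3k^2$, in at most
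$n=11k$ unknowns. Lemma \ref{ring_lemma} with $L=k^6$ solves them in a finite
ring $R$ of some characteristic $r\geq2$. Writing $R[i]=R[X]/(X^2+1)$, we obtain
edge labels in the group
\[
Q=\bigl(SL_2(R[i])/\{\pm I\}\bigr)\times R,\qquad
|Q|\leq|R|^9\leq k^{324n^2 25^n}\leq2^{32^n}=2^{2^{440000c}}.
\]
They define a possibly disconnected $|Q|$-sheeted cover of $W$.

On each boundary torus the monodromy is a homomorphism $\Z^2\to R^3\subset Q$.
The minor $\delta$ is a unit, and it is an integer multiple of the corresponding
minor for a basis of $\Z^2$. So the images of a basis are linearly independent
over $R$, and the kernel is $r\Z^2$. Thus over every boundary torus of $W$ the
cover consists of $|Q|/r^2$ copies of the cover belonging to the characteristic
subgroup $r\Z^2$. Gluing these copies in pairs across the JSJ tori gives a
$|Q|$-sheeted cover of $E$. Any component of it restricts over $\partial E$ to
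covers with deck group $(\Z/r\Z)^2$, and so is not cyclic. \qed

\end{document}
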